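\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{Remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
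\newcommand{\fg}{\mathfrak{g}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calV}{\mathcal{V}}

\begin{document}
\title[Abelian realizations of Hermitian VHS of CY type]{Abelian realizations of least degree for $\bQ$-Hermitian variations of Hodge structure of Calabi-Yau type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every irreducible Hermitian $\bQ$-variation of Hodge structure of Calabi-Yau type, with no restriction on the domain, the weight or the endomorphism field, we determine all the degrees in which a Tate twist of it occurs in the cohomology of a family of abelian varieties. In weight $n$ the least such degree, when there is one, is at most $n+2\lfloor (n-1)/2\rfloor$ in the case of real multiplication and at most $\max(n,3n-6)$ in the case of complex multiplication. Both bounds are attained. For domains of type $A$ this extends and corrects a theorem of Z.~Zhang.
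\end{abstract}

\maketitle

\section*{Introduction}
A variation of Hodge structure (VHS) is of Calabi-Yau (CY) type if it is effective of some weight $n$ and has $h^{n,0}=1$. Gross \cite{Gro} attached a canonical real VHS of CY type to each irreducible tube domain and asked whether it comes from geometry. Sheng and Zuo \cite{SZ} treated the other Hermitian symmetric domains. Friedman and Laza \cite{FL13} then showed that all equivariant (or \emph{Hermitian}) real VHS of CY type over irreducible domains are derived from the canonical ones. Over $\bQ$ there is a further invariant, the generic endomorphism algebra, which is a totally real or a CM field. Examples of weight three with an arbitrary totally real field are constructed in \cite{FL13} and \cite{FL14}.

Realizations of such variations by abelian varieties have been found one case at a time. Weight two is the construction of Kuga and Satake \cite{KS}. Abelian fourfolds and sixfolds of Weil type were used in \cite{Lom} and \cite{CF}. Zhang studied the tube domains of type $A$ with real multiplication in \cite{Zha15}, and in \cite{Zha19} realized the CY factor of the symmetric square of the canonical VHS on the tube domains of type $D^{\bH}$. We treat all Hermitian $\bQ$-VHS of CY type at once, and we find the least cohomological degree that each of them requires.

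Let $\calV$ be an irreducible Hermitian $\bQ$-VHS of CY type and weight $n$ over a domain $\calH$, given by a representation $V$ of a semisimple $\bQ$-group $G$. We say that $\calV$ is \emph{realized in degree $n+2t$} if there is a family of abelian varieties $\pi:\calA\to\calH$ such that $\calV(-t)$ is a sub-VHS of $R^{n+2t}\pi_*\bQ$. The irreducible summand $V_1\subseteq V_\bC$ containing $V^{n,0}$ has highest weight $\sum_j k_j\varpi_{s_j}$, where $j$ runs over some of the simple factors of $G_\bR$, $\alpha_{s_j}$ is the special root of the $j$-th factor, and $k_j\geq1$. We call $\calV$ \emph{admissible} if these factors have Deligne's types $A$, $B$, $C$, $D^\bR$ or $D^\bH$, and $k_j$ is even in type $D^\bH$.

The answer involves two functions of $\gamma\in\Aut(\bC)$, both of which factor through a finite Galois group. The first, $b(\gamma)$, is the least $q$ such that $\gamma V_1$ has a component of type $(n-q,q)$. The second, $e_c(\gamma)$, is read off from the Dynkin diagram by formula \eqref{excess}. It depends on the choice of an integer $0\leq c_j\leq k_j$ for each factor of type $A$.

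\begin{mainthm}
Let $\calV$ be an irreducible Hermitian $\bQ$-VHS of CY type and weight $n\geq1$ over $\calH$, with generic endomorphism algebra $F$.
\begin{itemize}
\item[(a)] If $\calV$ is not admissible, it is not realized in any degree.
\item[(b)] If $\calV$ is admissible, it is realized in degree $n+2t$ if and only if
$$t\ \geq\ t(\calV):=\min_c\ \max_{\gamma}\ \bigl(e_c(\gamma)-b(\gamma)\bigr).$$
\item[(c)] Let $\calV$ be admissible. If $F$ is totally real, then $t(\calV)\leq\lfloor (n-1)/2\rfloor$, and $t(\calV)=0$ whenever $k_j$ is even for all factors of type $A$. If $F$ is a CM field, then $t(\calV)\leq\max(0,n-3)$. Both bounds are attained for every $n$.
\item[(d)] Let $E$ be a CM field whose maximal totally real subfield $E_0$ has degree $d$. Take $\calH=\prod_{i=1}^d(A_{2n-1},\alpha_{p_i})$ with $p_1=n$ and $0<p_i<n$ for $i\geq2$. A variation $\calV$ as above with $F\cong E_0$ exists if and only if $p_i\equiv n\pmod 2$ for all $i$. For every such $\calV$ the least degree of a realization is
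$$2n-\min_i p_i.$$
For the variation constructed in \cite{Zha15}, this degree is attained on the product of the family of generalized Weil type of that paper with a fixed abelian variety of CM type.
\end{itemize}
The non-existence assertions hold fiber by fiber: the corresponding twist of a Hodge generic fiber of $\calV$ does not embed in the cohomology of any abelian variety.
\end{mainthm}

Part (d) is the setting of the Main Theorem of \cite{Zha15}, which asserts a realization in degree $n$. That assertion is correct for $d=1$, and for all $d$ it is correct for the underlying representations of $G$. For $d\geq2$, however, the subrepresentation found there is not a sub-Hodge structure (Remark \ref{gap}). By (d), no other family of abelian varieties works in degree $n$ either. In weights $n\leq3$, real multiplication on $(A_5,\alpha_3)$ is the only admissible situation in which a Tate twist is needed (Corollary \ref{low}).

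Part (a), and the existence in (b) of a realization in some unspecified degree, can be deduced from the work of Satake \cite{Sat} and Deligne \cite{Del}; see \cite[Section 1]{Mil}. What is new here is the determination of the degree. Abdulali first found an effective Tate twist of a Hodge structure in the cohomology of an abelian variety which occurs in the cohomology of no abelian variety \cite{Abd02}. He also showed that this cannot happen for Hodge structures of CM type \cite{Abd05} or for certain unitary groups \cite{Abd12}. Our construction uses an auxiliary CM field and a choice of CM types. This device is taken from \cite[2.3.10]{Del}, from the half twists of van Geemen \cite{vG}, and from \cite{Abd05}.

\begin{Remark}
The theorem concerns abelian varieties and inclusions of Hodge structures. We do not decide whether the non-admissible variations, such as those of types $E_6$ and $E_7$, come from other varieties. When $t(\calV)>0$, the generalized Hodge conjecture predicts that the fibers of $\calV$ occur in $H^n$ of some smooth projective varieties. We do not prove this, nor that the projector onto $\calV(-t)$ is algebraic.
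\end{Remark}

In Section \ref{Pre} we describe the Hermitian $\bQ$-VHS of CY type by discrete invariants, and we extend the existence theorems of \cite{FL13} and \cite{FL14} to all weights. The families of abelian varieties are constructed in Section \ref{AV}. In Section \ref{CY} we show that their degrees are optimal and finish the proof of the Main Theorem.

\section{Preliminaries}\label{Pre}
Let $G$ be a simply connected semisimple group over $\bQ$, possibly trivial, with Lie algebra $\fg$. Let $\calH$ be a $G(\bR)$-conjugacy class of homomorphisms $x:\bS\to G^{\mathrm{ad}}_\bR$ satisfying the axioms of \cite[2.1.1]{Del}. Thus $\fg$ has Hodge types $(1,-1),(0,0),(-1,1)$, conjugation by $x(\sqrt{-1})$ is a Cartan involution, and $x$ is non-trivial on every $\bQ$-simple factor. Then $\calH$ is a Hermitian symmetric domain. Let $H_x\in\fg_\bC$ be the element acting by $p$ on $\fg^{p,-p}$. It satisfies $\overline{H_x}=-H_x$.

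A \emph{Hermitian $\bQ$-VHS} over $\calH$ is a rational representation $\rho:G\to\GL(V)$ with a polarizable VHS on the constant local system $V$, such that the operator $D_x$ acting by $p$ on $V^{p,q}_x$ has the form
$$D_x=\rho(H_x)+Z\qquad(x\in\calH).$$
Here $Z$ is a fixed element of $\Lie T_\bC$ for some $\bQ$-torus $T\subseteq\GL(V)$ commuting with $\rho(G)$. This is the infinitesimal form of the conditions in \cite[Section 2.1]{FL13}. The generic Mumford-Tate group $M$ satisfies $\rho(G)=M^{\mathrm{der}}$ and $M\subseteq\rho(G)T$. It is the Mumford-Tate group of $V_x$ for very general $x$, and such $x$ are called \emph{Hodge generic}. The generic endomorphism algebra is $\End_M(V)$.

Fix a point $x$, put $H=H_x$, and choose a Cartan subalgebra containing $H$ and a set $\Delta$ of simple roots for which $H$ is dominant. A node $\alpha\in\Delta$ is \emph{special} if $\langle\alpha,H\rangle=1$; at the other nodes $\langle\alpha,H\rangle=0$. The connected components $\Delta_j$ of $\Delta$ correspond to the simple factors of $G_\bR$. A component contains no special node if the factor is compact, and exactly one otherwise. We write $(A_r,\alpha_p)$ for the domain with diagram $A_r$ and special node $\alpha_p$. Simple roots $\alpha_i$ and fundamental weights $\varpi_i$ are numbered as in Bourbaki, and $V(\omega)$ is the irreducible complex representation with highest weight $\omega$.

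The group $\Gamma=\Aut(\bC)$ acts on $\Delta$ and on the weights, as it does for any connected reductive $\bQ$-group. If $W$ is a rational representation and $W'\subseteq W_\bC$ is irreducible with highest weight $\omega$, then $\gamma W'$ is irreducible with highest weight $\gamma\omega$. Since $G_\bR$ is an inner form of its compact form, complex conjugation $\iota$ acts as the opposition involution $-w_0$. In particular it preserves each $\Delta_j$ and commutes with the action of $\Gamma$. The eigenvalues of $H$ on $V(\omega)$ are congruent modulo $\bZ$, and the extreme ones are $\langle\omega,H\rangle$ and $-\langle\iota\omega,H\rangle$. Their difference
$$\ell(\omega)=\langle\omega+\iota\omega,H\rangle$$
is the \emph{level} of $\omega$.

For a number field $K\subset\bC$, we regard functions on $\Hom(K,\bC)$ as functions on $\Gamma$ through $\gamma\mapsto\gamma|_K$. For a $K$-vector space $U$ we have $U\otimes_\bQ\bC=\bigoplus_\tau U_\tau$, where $U_\tau=U\otimes_{K,\tau}\bC$. The summand belonging to the inclusion $K\subset\bC$ is written $U_1$.

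\begin{lemma}\label{build}
Let $K\subset\bC$ be a totally real or CM field, and $U$ an absolutely irreducible representation of $G_K$ with highest weight $\omega$. Let $w\in\bZ$ and $b:\Hom(K,\bC)\to\bZ$ satisfy
\begin{equation}\label{balance}
b(\tau)+b(\iota\tau)+\ell(\tau\omega)=w\qquad\text{for all }\tau.
\end{equation}
Then the formula
\begin{equation}\label{grading}
D_x|_{U_\tau}=\rho(H_x)+w-b(\tau)-\langle\tau\omega,H\rangle
\end{equation}
defines a Hermitian $\bQ$-VHS $\calV(U,b)$ of weight $w$ on $U$, on which $K$ acts. The largest first Hodge index on $U_\tau$ is $w-b(\tau)$, and the smallest is $b(\iota\tau)$.
\end{lemma}

\begin{proof}
The eigenvalues of \eqref{grading} are integers with the stated extremes. By \eqref{balance}, the constants added to $\rho(H_x)$ for $\tau$ and for $\iota\tau$ have sum $w$. Hence $\overline{D_x}=w-D_x$, and $D_x$ defines a Hodge structure of weight $w$. On each $U_\tau$ the Hodge filtration is a shift of the filtration defined by $H_x$, so it is holomorphic and horizontal (cf.\ \cite[1.1.14]{Del}). We take $T=\Res_{K/\bQ}\mathbb{G}_m$.

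It remains to find a polarization. If $K$ is totally real, extension of scalars to $K(\sqrt{-1})$ replaces the variation by two copies of it, so we may assume that $K$ is CM. As $\iota=-w_0$, the conjugate dual of $U$ is isomorphic to $U$, and $U$ carries a non-degenerate $G$-invariant Hermitian form $\psi$. The Hodge components of $U_\tau$ are orthogonal for the induced form $\psi_\tau$. The Hermitian form $\psi_\tau((-1)^{D_x}u,v)$ is invariant under a compact real form of $G_\bC$, so it is definite because $U_\tau$ is irreducible. Its sign does not depend on $x$. By weak approximation there is $\xi\in K$ with $\bar\xi=(-1)^w\xi$ such that the real number $(\sqrt{-1})^{-w}\tau(\xi)$ has this sign for one $\tau$ in each conjugate pair. Then $\Tr_{K/\bQ}(\xi\psi)$ is a polarization.
\end{proof}

The next statement combines Zarhin's argument on endomorphisms \cite{Zar} with the highest weight criterion used in \cite{Gro} and \cite{FL13}.

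\begin{proposition}\label{classify}
The irreducible Hermitian $\bQ$-VHS of CY type and weight $n$ over $\calH$ are exactly the variations $\calV(V,b)$ of weight $n$ for which
\begin{itemize}
\item[(1)] $V$ is an absolutely irreducible representation of $G_F$, for a totally real or CM field $F\subset\bC$;
\item[(2)] the highest weight $\lambda$ of $V$ is a combination of the fundamental weights of special nodes;
\item[(3)] $b(\tau)=0$ for the inclusion $\tau:F\subset\bC$, and $b(\tau)\geq1$ for all other $\tau$.
\end{itemize}
The generic endomorphism algebra of $\calV(V,b)$ is $F$.
\end{proposition}

\begin{proof}
The top eigenspace of $H$ on $V(\lambda)$ is the irreducible representation of highest weight $\lambda$ of the centralizer of $H$. The simple roots of this centralizer are the non-special nodes. So the top eigenspace is a line if and only if (2) holds.

Let $\calV$ be irreducible of CY type. The division algebra $F=\End_M(V)$ acts on the line $V^{n,0}$, and so is a subfield of $\bC$. A polarization gives it a positive involution, so it is totally real or CM. As $\End_{M_\bC}(V_\bC)=F\otimes\bC$, each $V_\tau$ is irreducible under $M_\bC$, hence under $G_\bC$. Therefore $Z$ is a scalar on $V_\tau$, and $\calV=\calV(V,b)$, where $n-b(\tau)$ is the largest first Hodge index on $V_\tau$. Effectivity and $h^{n,0}=1$ give (2) and (3).

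Conversely, (1)--(3) imply that $\calV(V,b)$ is of CY type. The $M_\bC$-modules $V_\tau$ are irreducible. Only $V_1$ has a component of type $(n,0)$, so it is isomorphic to none of the others. Applying $\Gamma$, we see that the $V_\tau$ are pairwise non-isomorphic. Thus $\End_M(V)=F$, and $V$ is irreducible.
\end{proof}

If $F$ is totally real, then $\iota\lambda=\lambda$ and \eqref{balance} determines $b$:
\begin{equation}\label{realb}
n=\ell(\lambda),\qquad b(\gamma)=\tfrac12\bigl(\ell(\lambda)-\ell(\gamma\lambda)\bigr).
\end{equation}
In this case the real summands of $\calV$ and the field $F$ can be prescribed, subject only to the evident conditions.

\begin{proposition}\label{exist}
Let $E_0$ be a totally real field with embeddings $\sigma_1,\dots,\sigma_d$. For $1\leq i\leq d$, let $G_i$ be a simply connected semisimple real group whose simple factors are compact or Hermitian, with domain $\calD_i$. Let $W_i$ be an absolutely irreducible real representation of $G_i$ with finite kernel and level $\ell_i$. Assume that the pairs $(G_i,W_i)$ become isomorphic over $\bC$, that the highest weight of $W_1$ satisfies Proposition \ref{classify}(2), and that $\ell_i<\ell_1$ for $i\geq2$. Then $\prod\calD_i$ carries an irreducible Hermitian $\bQ$-VHS of CY type and weight $\ell_1$, with generic endomorphism algebra $E_0$, whose real summand at $\sigma_i$ is given by $W_i$.
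\end{proposition}

\begin{proof}
Let $G^*$ be the simply connected quasi-split $E_0$-group with the Dynkin diagram of $G_1$, on which the Galois group acts through $\Gal(E_0(\sqrt{-1})/E_0)$ by $-w_0$. Since $W_1$ is real, its highest weight is fixed by $-w_0$. The corresponding representation $W^*$ of the quasi-split group $G^*$ is therefore defined over $E_0$ \cite[3.3]{Tit}. Let $L\subseteq\GL(W^*)$ be the connected group generated by the scalars and the image of $G^*$. It acts on the pair $(G^*,W^*)$.

Choose isomorphisms $f_i:(G^*,W^*)\otimes_{\sigma_i}\bC\to(G_i,W_i)_\bC$. Complex conjugation acts by $-w_0$ on both diagrams, so $f_i^{-1}\bar f_i$ induces an inner automorphism of $G^*$. By Schur's lemma it is a cocycle with values in $L(\bC)$. For a connected linear algebraic group $L$, the map
$$H^1(E_0,L)\longrightarrow\prod_iH^1(\bR,L\otimes_{\sigma_i}\bR)$$
is surjective \cite[Proposition 6.17]{PR}. Twisting by a suitable class gives a pair $(G_0,W_0)$ over $E_0$ which becomes $(G_i,W_i)$ at each $\sigma_i$. All simple factors of $G_1$ are non-compact, so $G=\Res_{E_0/\bQ}G_0$ and $\prod\calD_i$ satisfy our axioms.

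On $W_i$ the real operator $C=\exp(\pi\sqrt{-1}H)$ induces a Cartan involution and has square $(-1)^{\ell_i}$. There is an invariant bilinear form $Q$ with $Q(u,Cv)$ symmetric and definite \cite[1.1.15]{Del}, and so $Q$ is $(-1)^{\ell_i}$-symmetric. This sign depends only on the complex representation, so $\ell_i\equiv\ell_1\pmod 2$. Now apply Proposition \ref{classify} to $W_0$, with $F=\sigma_1(E_0)$ and $b(\sigma_i)=(\ell_1-\ell_i)/2$.
\end{proof}

\section{Families of abelian varieties attached to a VHS of CY type}\label{AV}
From now on $\calV=\calV(V,b)$ is as in Proposition \ref{classify}, of weight $n\geq1$. We discard the $\bQ$-simple factors of $G$ which act trivially on $V$. Write
$$\lambda=\sum_{j\in S}\lambda_j,$$
where $\lambda_j$ is $k_j\geq1$ times the fundamental weight of the special node of $\Delta_j$.

Let $j\in S$ and $\gamma\in\Gamma$. If the component $\gamma\Delta_j$ is non-compact, let $\alpha(j,\gamma)\in\Delta_j$ be the node which $\gamma$ carries to its special node. Let $X_j\subseteq\Delta_j$ be the set of all these nodes. For $\beta$ in the $\bQ$-span of $\Delta_j$ we have
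\begin{equation}\label{coefficient}
\langle\gamma\beta,H\rangle=
\begin{cases}
\text{the coefficient of $\alpha(j,\gamma)$ in $\beta$}&\text{if $\gamma\Delta_j$ is non-compact},\\
0&\text{if $\gamma\Delta_j$ is compact}.
\end{cases}
\end{equation}

\begin{definition}\label{admissible}
We say that $j\in S$ has type $A$, $B$ or $C$ if $\Delta_j$ does. If $\Delta_j=D_r$ with $r\geq4$, we say that $j$ has
\begin{itemize}
\item type $D^\bR$ if, for a suitable numbering, $X_j=\{\alpha_1\}$;
\item type $D^\bH$ if, for a suitable numbering, the special node is $\alpha_r$ and $X_j\subseteq\{\alpha_{r-1},\alpha_r\}$, with equality when $r=4$.
\end{itemize}
We call $j$ \emph{admissible} if it has one of these five types, and $k_j$ is even in type $D^\bH$. We call $\calV$ \emph{admissible} if every $j\in S$ is.
\end{definition}

For each $j$ of type $A$, choose an integer $c_j$ with $0\leq c_j\leq k_j$. Write $y^+=\max(y,0)$. For admissible $j$ we define
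\begin{equation}\label{excess}
e_j(\gamma)=
\begin{cases}
c_j(p-p')^++(k_j-c_j)(p'-p)^+&\text{in type $A$, if $\alpha(j,\gamma)=\alpha_{p'}$},\\
k_j/2&\text{in type $D^\bH$, if $\alpha(j,\gamma)=\alpha_{r-1}$},\\
0&\text{in all other cases},
\end{cases}
\end{equation}
where in the first line $\alpha_p$ is the special node of $\Delta_j$. If $\calV$ is admissible, we put $e_c=\sum_{j\in S}e_j$ and define $t(\calV)$ as in the Main Theorem. Since $e_c(1)=b(1)=0$, we have $t(\calV)\geq0$.

The function $e_j$ measures the cost of building $V(\lambda_j)$ out of representations of level one. Call a non-zero dominant weight $\omega$ of $\Delta_j$ \emph{symplectic} if $\ell(\gamma\omega)\leq1$ for all $\gamma$. By \eqref{coefficient}, this means that every $\alpha\in X_j$ has coefficient $1$ in $\omega+\iota\omega$. The pairs $(\alpha,\omega)$ with coefficient $1$ were listed by Satake; see \cite[1.3.9]{Del}.
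$$
\begin{array}{l|l|l}
\Delta_j&\alpha&\omega\\ \hline
A_{N-1}&\alpha_1,\ \alpha_{N-1}&\varpi_1,\dots,\varpi_{N-1}\\
A_{N-1}&\alpha_2,\dots,\alpha_{N-2}&\varpi_1,\ \varpi_{N-1}\\
B_r&\alpha_1&\varpi_r\\
C_r&\alpha_r&\varpi_1\\
D_r\ (r\geq4)&\alpha_1&\varpi_{r-1},\ \varpi_r\\
D_r\ (r\geq5)&\alpha_{r-1},\ \alpha_r&\varpi_1
\end{array}
$$
For $D_4$ the fifth line applies, by symmetry, to each of the three end nodes. There are no such pairs for $E_6$ or $E_7$. Hence symplectic weights exist exactly in the five types of Definition \ref{admissible}, and in type $D^\bH$ the only one is $\varpi_1$.

A \emph{presentation} of $\lambda_j$ is a finite list of symplectic weights $\omega_i$ of $\Delta_j$ such that $V(\lambda_j)\subseteq\bigotimes_iV(\omega_i)$. Its \emph{defect} is $\beta=\sum_i\omega_i-\lambda_j$. The defect is a non-negative combination of simple roots, so $\langle\gamma\beta,H\rangle\geq0$ for all $\gamma$.

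\begin{lemma}\label{defect}
Let $j\in S$.
\begin{itemize}
\item[(1)] If $j$ is admissible, then (for each $c_j$, in type $A$) there is a presentation of $\lambda_j$ whose defect satisfies $\langle\gamma\beta,H\rangle=e_j(\gamma)$ for all $\gamma$.
\item[(2)] If $\lambda_j$ has a presentation with defect $\beta$, then $j$ is admissible, and (for some $c_j$, in type $A$) we have $\langle\gamma\beta,H\rangle\geq e_j(\gamma)$ for all $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
In both parts $j$ has one of the five types. We write $k=k_j$, and use \eqref{coefficient} and the inclusion $V(\omega+\omega')\subseteq V(\omega)\otimes V(\omega')$.

\emph{Types $B$, $C$ and $D^\bR$.} Here $e_j=0$, so only (1) needs proof, and $X_j$ consists of the special node. In type $C$ we have $V(\varpi_r)\subseteq\bigwedge^rV(\varpi_1)$, and we take $kr$ copies of $\varpi_1$. The coefficients of $\alpha_r$ in $\varpi_1$ and $\varpi_r$ are $1/2$ and $r/2$, so its coefficient in $\beta$ is $0$. In types $B$ and $D^\bR$, Clifford multiplication embeds $V(\varpi_1)$ in a tensor product of two spin or half-spin representations, and we take $k$ copies of this pair. The coefficient of $\alpha_1$ is $1$ in $\varpi_1$ and $1/2$ in each spin or half-spin weight, so again it is $0$ in $\beta$.

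\emph{Type $D^\bH$.} A presentation consists of $a$ copies of $\varpi_1$. In the standard coordinates $k\varpi_r=(k/2,\dots,k/2)$, while every weight of $V(\varpi_1)^{\otimes a}$ has integer coordinates with sum at most $a$. Thus $k$ is even and $a\geq kr/2$. Conversely, if $k$ is even then $a=kr/2$ gives a presentation, because $V(2\varpi_r)\subseteq\bigwedge^rV(\varpi_1)$. The coefficients of $\alpha_r$ and $\alpha_{r-1}$ in $\beta=a\varpi_1-k\varpi_r$ are
$$\frac a2-\frac{kr}4\qquad\text{and}\qquad\frac a2-\frac{kr}4+\frac k2.$$
This proves both parts.

\emph{Type $A$.} Let $\Delta_j=A_{N-1}$ have special node $\alpha_p$. Put $q=N-p$ and $W=V(\varpi_1)$. Consider first a presentation with $a$ copies of $\varpi_1$ and $a'$ copies of $\varpi_{N-1}$. As a representation of $\GL_N$, the space $W^{\otimes a}\otimes(W^*)^{\otimes a'}$ then has a constituent of highest weight
$$\nu=(\underbrace{c,\dots,c}_{p},\underbrace{c-k,\dots,c-k}_{q})$$
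for some $c\in\bZ$, and $\beta=(a,0,\dots,0,-a')-\nu$. The coefficient of $\alpha_{p'}$ in $\beta$ is the sum of its first $p'$ coordinates, namely
\begin{equation}\label{typeA}
(a-cp)+c(p-p')^++(k-c)(p'-p)^+.
\end{equation}
For (1), take $c=c_j$, $a=cp$ and $a'=(k-c)q$. Then $\nu$ is the highest weight of $(\bigwedge^pW)^{\otimes c}\otimes(\bigwedge^qW^*)^{\otimes(k-c)}$, so this is a presentation, and \eqref{typeA} equals $e_j$.

For (2), suppose first that $X_j\subseteq\{\alpha_1,\alpha_{N-1}\}$. Take $c_j=k$ if $p=1$, and $c_j=0$ otherwise. Then $e_j=0$ and there is nothing to prove. In the remaining case the only symplectic weights are $\varpi_1$ and $\varpi_{N-1}$, so \eqref{typeA} applies. The positive coordinates of $\nu$ have sum at most $a$. There are three cases.
\begin{itemize}
\item If $0\leq c\leq k$, then $a\geq cp$, and we take $c_j=c$.
\item If $c>k$, then $a-cp\geq(c-k)q$. So \eqref{typeA} is at least $k(p-p')^+$, and we take $c_j=k$.
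\item If $c<0$, the first two terms of \eqref{typeA} add up to $a-c\min(p,p')\geq0$. So \eqref{typeA} is at least $k(p'-p)^+$, and we take $c_j=0$.\qedhere
\end{itemize}
\end{proof}

We now turn presentations into abelian varieties. A polarizable VHS of type $\{(1,0),(0,1)\}$ over $\calH$ is $R^1\pi_*\bQ$ for a family of abelian varieties, once a lattice is chosen. All the maps below are $G$-equivariant, so they descend to the quotients of $\calH$ by sufficiently small arithmetic subgroups.

\begin{proposition}\label{upper}
Let $\calV$ be admissible, and let $t\geq t(\calV)$ be an integer. Put $m=n+2t$. There are a CM field $K\supseteq F$ and families of abelian varieties $\pi_i:\calA_i\to\calH$ $(1\leq i\leq m)$, with $K$ acting up to isogeny, such that $\calV(-t)\otimes_FK$ is a sub-VHS of
$$R^1\pi_{1*}\bQ\otimes_K\cdots\otimes_KR^1\pi_{m*}\bQ.$$
In particular, $\calV$ is realized in degree $m$ on $\calA_1\times_\calH\cdots\times_\calH\calA_m$.
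\end{proposition}

\begin{proof}
Choose $c$ such that
$$u(\gamma):=t+b(\gamma)-e_c(\gamma)\geq0\qquad\text{for all }\gamma.$$
Putting together the presentations of Lemma \ref{defect}(1), we get symplectic weights $\omega_1,\dots,\omega_s$ with $V(\lambda)\subseteq\bigotimes_iV(\omega_i)$ and
\begin{equation}\label{sum}
\sum_i\langle\gamma\omega_i,H\rangle=\langle\gamma\lambda,H\rangle+e_c(\gamma).
\end{equation}
Add the identities \eqref{sum} for $\gamma$ and $\iota\gamma$, and use \eqref{balance} for $\calV$. This gives
\begin{equation}\label{count}
u(\gamma)+u(\iota\gamma)=m-\sum_i\ell(\gamma\omega_i).
\end{equation}
Each $\omega_i$ belongs to a non-compact component, so $\ell(\omega_i)=1$. Taking $\gamma=1$ in \eqref{count}, we find $s\leq m$. Put $\omega_i=0$ for $s<i\leq m$. As every $\ell(\gamma\omega_i)$ is $0$ or $1$, the right side of \eqref{count} is the cardinality of
$$I(\gamma)=\{1\leq i\leq m:\ \ell(\gamma\omega_i)=0\}=I(\iota\gamma).$$

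Let $K\subset\bC$ be any CM field containing $F$ over which each $V(\omega_i)$ has a model $U^{(i)}$. Such a field exists. Indeed, $G_\bR$ has a compact maximal torus, so by real approximation $G$ has a maximal $\bQ$-torus which is compact over $\bR$. Complex conjugation acts by $-1$ on its characters, so this torus, and with it $G$, splits over a CM field.

The quantities $u(\gamma)$ and $I(\gamma)$ depend only on $\tau=\gamma|_K$, and $\iota\tau\neq\tau$. By \eqref{count} we can choose, for each conjugate pair of embeddings of $K$, a partition
$$I(\tau)=P(\tau)\sqcup P(\iota\tau),\qquad |P(\tau)|=u(\tau),\quad |P(\iota\tau)|=u(\iota\tau).$$
Set $b_i(\tau)=1$ if $i\in P(\tau)$, and $b_i(\tau)=0$ otherwise. Then
$$b_i(\tau)+b_i(\iota\tau)+\ell(\tau\omega_i)=1,\qquad\sum_ib_i(\tau)=u(\tau).$$
By Lemma \ref{build}, $\calV(U^{(i)},b_i)$ is a polarizable VHS of type $\{(1,0),(0,1)\}$. Let $\pi_i:\calA_i\to\calH$ be a corresponding family.

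There is a $G_K$-embedding $V\otimes_FK\to U^{(1)}\otimes_K\cdots\otimes_KU^{(m)}$, since there is one over $\bC$. On the $\tau$-component of the target, $D_x-\rho(H_x)$ is the scalar
\begin{align*}
\sum_i\bigl(1-b_i(\tau)-\langle\tau\omega_i,H\rangle\bigr)&=m-u(\tau)-e_c(\tau)-\langle\tau\lambda,H\rangle\\
&=t+n-b(\tau)-\langle\tau\lambda,H\rangle.
\end{align*}
By \eqref{grading}, this is also the scalar for $\calV(-t)\otimes_FK$. So the embedding is a morphism of VHS. Finally, the tensor product over $K$ is the summand of the tensor product over $\bQ$ cut out by an idempotent of $K^{\otimes m}$. The last assertion now follows from the K\"unneth formula.
\end{proof}

\section{The least degree of a realization}\label{CY}
We keep the notation of Section \ref{AV}. We first show that no abelian variety improves on Proposition \ref{upper}, whatever its Mumford-Tate group may be.

\begin{proposition}\label{lower}
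Let $x\in\calH$ be Hodge generic for $\calV$, and let $t\in\bZ$. Suppose that $V_x(-t)$ is a sub-Hodge structure of $H^{n+2t}(A,\bQ)$ for a complex abelian variety $A$. Then $\calV$ is admissible and $t\geq t(\calV)$.
\end{proposition}

\begin{proof}
Put $m=n+2t$. Let $M_A$ be the Mumford-Tate group of $H^1(A,\bQ)$, and $\mu$ its Hodge cocharacter, whose weights are the first Hodge indices. The group $M_A$ maps onto the Mumford-Tate group of $V_x(-t)$, which has derived group $\rho(G)$. So $\fg$ is a direct factor of $\Lie M_A$, and the component of $d\mu$ in $\fg_\bC$ is $H=H_x$. Choose simple roots of $M_A$ for which $\mu$ is dominant. They form a union $\Delta\sqcup\Delta'$ of two $\Gamma$-stable sets.

The irreducible $M_{A,\bC}$-module $V_1(-t)$ lies in $H^1(A,\bC)^{\otimes m}$. Hence it embeds in $W_1\otimes\cdots\otimes W_m$ for some irreducible summands $W_i$ of $H^1(A,\bC)$. Let $\Lambda$ and $\Lambda_i$ be the highest weights of $V_1(-t)$ and $W_i$. Then
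$$\beta=\sum_i\Lambda_i-\Lambda$$
is a non-negative combination of $\Delta\sqcup\Delta'$. Let $\beta_j$ be its part supported on $\Delta_j$.

Fix $j\in S$. The restriction of $W_i$ to the $j$-th simple factor is a multiple of an irreducible representation $V(\omega_{ij})$. For every $\gamma$, the module $\gamma W_i$ is again a summand of $H^1(A,\bC)$. So the weights of $\mu$ on it lie in $\{0,1\}$, and therefore
$$\langle\gamma\Lambda_i,\mu\rangle\leq1,\qquad\ell(\gamma\omega_{ij})\leq\langle\gamma\Lambda_i-w_0\gamma\Lambda_i,\mu\rangle\leq1.$$
Thus the non-zero $\omega_{ij}$ form a presentation of $\lambda_j$, with defect $\beta_j$. By Lemma \ref{defect}(2), $\calV$ is admissible, and there is a choice of $c$ such that
$$\langle\gamma\beta,\mu\rangle\geq\sum_{j\in S}\langle\gamma\beta_j,H\rangle\geq e_c(\gamma)\qquad\text{for all }\gamma.$$
The largest first Hodge index on $\gamma V_1(-t)$ is $n+t-b(\gamma)$. It follows that
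$$n+t-b(\gamma)=\langle\gamma\Lambda,\mu\rangle=\sum_i\langle\gamma\Lambda_i,\mu\rangle-\langle\gamma\beta,\mu\rangle\leq n+2t-e_c(\gamma).$$
Hence $t\geq e_c(\gamma)-b(\gamma)$ for all $\gamma$.
\end{proof}

For real multiplication most of the terms in the formula for $t(\calV)$ cancel.

\begin{lemma}\label{real}
Let $\calV$ be admissible and $F$ totally real. Then each $j\in S$ of type $A$ has diagram $A_{2r_j-1}$ and special node $\alpha_{r_j}$ for some $r_j\geq1$. Moreover $e_c-b=\sum_{j\in S}f_j$, where
$$f_j(\gamma)=
\begin{cases}
-\ell(\lambda_j)/2&\text{if $\gamma\Delta_j$ is compact},\\
(c_j-k_j/2)(r_j-p')&\text{in type $A$, if $\alpha(j,\gamma)=\alpha_{p'}$},\\
0&\text{in all other cases}.
\end{cases}$$
\end{lemma}

\begin{proof}
We have $\iota\lambda_j=\lambda_j$. This gives the first assertion, and shows that the rank $r$ is even in type $D^\bH$. By \eqref{realb}, it suffices to check that
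$$f_j(\gamma)=e_j(\gamma)-\tfrac12\bigl(\ell(\lambda_j)-\ell(\gamma\lambda_j)\bigr).$$
This is clear if $\gamma\Delta_j$ is compact, or if $\alpha(j,\gamma)$ is the special node of $\Delta_j$. In type $D^\bH$ with $\alpha(j,\gamma)=\alpha_{r-1}$, the two levels are $k_jr/2$ and $k_j(r-2)/2$, and $e_j(\gamma)=k_j/2$. In type $A$ the two levels are $k_jr_j$ and $k_j(r_j-|r_j-p'|)$. The identity then follows from \eqref{excess}, for either sign of $r_j-p'$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Parts (a) and (b), and the assertion on fibers, follow from Propositions \ref{upper} and \ref{lower}.

\emph{Part} (d). Let $\calV$ be a variation as in the statement, for any $\bQ$-group $G$ with domain $\calH$. The weight $\lambda$ is fixed by $\iota$ and supported on special nodes. Only the first factor has a special node fixed by $\iota$, so $\lambda=k\varpi_n$ on that factor. Since $n=\ell(\lambda)=kn$, we have $k=1$. By \eqref{realb} and Proposition \ref{classify}(3), $\gamma\lambda=\lambda$ if and only if $\gamma$ is the identity on $F$. So $\lambda$ has $d$ conjugates, and these must be the weights $\varpi_n$ of the $d$ factors. Their levels are the $p_i$, and \eqref{realb} shows that $n-p_i$ is even. By Lemma \ref{real},
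$$e_c(\gamma)-b(\gamma)=\pm\tfrac12(n-p'),$$
where the sign depends only on $c\in\{0,1\}$, and $p'$ runs through all the numbers $p_i$ and $2n-p_i$. Thus $t(\calV)=\frac12(n-\min p_i)$, and the least degree is $2n-\min p_i$.

Conversely, assume that all $n-p_i$ are even. By \cite[Lemmas 2.3 and 3.5]{Zha15}, there is a Hermitian space $U$ of dimension $2n$ over $E$, of signature $(p_i,2n-p_i)$ at the $i$-th real place $\sigma_i$ of $E_0$, such that the representation $\bigwedge_E^nU$ of $\SU(U)$ has a model $W_0$ over $E_0$. Take $G=\Res_{E_0/\bQ}\SU(U)$ and $b(\sigma_i)=(n-p_i)/2$. By Proposition \ref{classify}, $\calV=\calV(W_0,b)$ has the required properties. This is the variation of \cite{Zha15}, and the family $\pi:\calA\to\calH$ of generalized Weil type is the one with $R^1\pi_*\bQ=\calV(U,0)$.

Run the proof of Proposition \ref{upper} with $t=t(\calV)$, $c=1$ and $K=E$. Then $\omega_1=\dots=\omega_n=\varpi_1$, and as there are no compact factors we can take $\calA_1=\dots=\calA_n=\calA$. The remaining $2t$ families are constant abelian varieties $B_1,\dots,B_{2t}$ of dimension $d$ with complex multiplication by $E$. We obtain
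\begin{equation}\label{explicit}
\calV(-t)\otimes_{E_0}E\ \cong\ \Bigl(\bigwedge\nolimits_E^nR^1\pi_*\bQ\Bigr)\otimes_EH^1(B_1,\bQ)\otimes_E\cdots\otimes_EH^1(B_{2t},\bQ).
\end{equation}
The first factor on the right is a quotient, hence a summand, of $R^n\pi_*\bQ$. So $\calV$ is realized in degree $n+2t$ on $\calA\times B_1\times\cdots\times B_{2t}$.

\emph{Part} (c), \emph{$F$ totally real.} Take $c_j=\lceil k_j/2\rceil$ in Lemma \ref{real}. Then $f_j\leq0$ unless $j$ has type $A$ and $k_j$ is odd. In that case $f_j\leq(r_j-1)/2\leq(\ell(\lambda_j)-1)/2$. Since $\sum_j\ell(\lambda_j)=n$, both assertions on $t(\calV)$ follow. By (d), the bound is attained for $n\geq3$ with $d=2$ and $p_2\in\{1,2\}$ of the parity of $n$. For $n\leq2$ it is attained with $d=1$.

\emph{Part} (c), \emph{$F$ a CM field.} If $S$ is empty then $t(\calV)=0$, so assume that it is not. We have $b(\iota)\geq1$, and so $\ell(\lambda)\leq n-1$ by \eqref{balance}. For $j$ with diagram $A_{p+q-1}$ and special node $\alpha_p$, take $c_j=k_j$ if $p\leq q$, and $c_j=0$ otherwise. Then
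$$e_j\leq k_j(\min(p,q)-1)\leq\ell(\lambda_j)-1.$$
In type $D^\bH$ we have $e_j\leq k_j/2$ and $\ell(\lambda_j)=k_j\lfloor r/2\rfloor\geq2k_j$, and in the other types $e_j=0$. So $e_j\leq\ell(\lambda_j)-1$ in all cases, and $e_c\leq n-2$. If $\gamma$ is the identity on $F$, then $\gamma\lambda=\lambda$. Such a $\gamma$ permutes the special nodes of the $\Delta_j$ with $j\in S$, and so $e_c(\gamma)=b(\gamma)=0$. For all other $\gamma$ we have $b(\gamma)\geq1$. Hence $t(\calV)\leq\max(0,n-3)$.

For $n\leq3$ the bound is attained with $G$ trivial and $F$ imaginary quadratic. For $n\geq4$, put $p=n-1$. Let $F$ be a quartic CM field with embeddings $\tau_1,\iota\tau_1,\tau_2,\iota\tau_2$, where $\tau_1$ is the inclusion. Let $U$ be a Hermitian space of dimension $3p$ over $F$ with signatures $(p,2p)$ and $(1,3p-1)$, and let $G$ be the restriction of scalars of $\SU(U)$ to $\bQ$. Choose $\calH$ so that the top eigenspaces of $H$ on $U_{\tau_1}$ and $U_{\tau_2}$ have dimensions $p$ and $1$. Take $V=\bigwedge_F^pU$, and define $b$ by the last row of the table
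$$
\begin{array}{c|cccc}
\gamma|_F&\tau_1&\iota\tau_1&\tau_2&\iota\tau_2\\ \hline
\alpha(j,\gamma)&\alpha_p&\alpha_{2p}&\alpha_1&\alpha_{3p-1}\\
\ell(\gamma\lambda)&n-1&n-1&1&1\\
b(\gamma)&0&1&1&n-2
\end{array}
$$
By Proposition \ref{classify}, $\calV(V,b)$ is irreducible of CY type and weight $n$. For $c=1$ we have $e_c(\tau_2)-b(\tau_2)=n-3$, and for $c=0$ we have $e_c(\iota\tau_1)-b(\iota\tau_1)=n-2$. Thus $t(\calV)\geq n-3$, and the bound is attained.
\end{proof}

The theorem also applies to individual Hodge structures. In low weight it gives the following extension of the Kuga-Satake construction.

\begin{corollary}\label{low}
Let $V$ be an irreducible rational Hodge structure of CY type and weight $1\leq n\leq3$, some Tate twist of which occurs in the cohomology of an abelian variety. Then $V\subseteq H^n(A,\bQ)$ for some abelian variety $A$, with one exception: $n=3$, the field $\End(V)$ is totally real and different from $\bQ$, and $V_1$ is the third exterior power of the standard representation of a factor $\SU(3,3)$. In the exceptional case the least possible degree is $5$.
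\end{corollary}

\begin{proof}
The adjoint Mumford-Tate group of $V$ is a quotient of that of an abelian variety, so it satisfies the axioms of Section \ref{Pre}. Hence $V$ is a Hodge generic fiber of a Hermitian VHS $\calV$, which is admissible by Proposition \ref{lower}. By Part (c), $t(\calV)\leq1$, and equality requires $n=3$ and $F$ totally real. The proof of (c) shows that it also requires $\sum(r_j-1)\geq2$, where the sum is over the factors of type $A$. Since $\sum_{j\in S}\ell(\lambda_j)=3$, this forces $S=\{j\}$, $r_j=3$ and $k_j=1$.

Assume that these conditions hold. If $F=\bQ$, then $\Gamma$ fixes $\lambda$ and $t(\calV)=0$. Otherwise choose $\gamma$ which is not the identity on $F$. By \eqref{realb} we have $\ell(\gamma\lambda)=1$, so $\{\alpha(j,\gamma),\alpha(j,\iota\gamma)\}=\{\alpha_1,\alpha_5\}$. Lemma \ref{real} then gives $t(\calV)=1$.
\end{proof}

\begin{remark}\label{gap}
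The need for a twist in Part (d) can be seen directly. Let $\tau$ be the embedding of $E$ above $\sigma_i$ with $\dim U_\tau^{1,0}=p_i$. The first Hodge indices on $\bigwedge^nU_\tau$ run from $0$ to $p_i$, and those on $\bigwedge^nU_{\iota\tau}$ run from $n-p_i$ to $n$. The subspace $W_0\otimes_{\sigma_i}\bC$ of their sum is the graph of a $G$-isomorphism between them, and this isomorphism has bidegree $(n-p_i,p_i-n)$. So the subrepresentation $W_0\subseteq R^n\pi_*\bQ$ used in \cite{Zha15} is a sub-VHS only when all $p_i$ equal $n$. The factors $H^1(B_l,\bQ)$ in \eqref{explicit} remove this shift.
\end{remark}

\begin{remark}
The right side of \eqref{explicit} is a sum of eigenspaces for the action of $(E^\times)^{1+2t}$ on the cohomology of $\calA\times B_1\times\cdots\times B_{2t}$, taken over a Galois orbit of characters. It is therefore cut out by a rational combination of graphs of endomorphisms. In this case, then, $\calV(-t)^{\oplus2}$ is the image of an algebraic projector in the least possible degree.
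\end{remark}

\end{document}
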